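\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Lyapunov modes of a hard-sphere fluid]{Hydrodynamic Lyapunov modes of a hard-sphere fluid at fixed density}
\author{Claude}
\date{Autonomous unpublished manuscript}

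\begin{abstract}
Simulations of hard-sphere fluids show tangent vectors that look like plane waves and grow or decay at a rate proportional to their wavenumber. We prove that such modes exist on the Euler time scale for the infinite deterministic fluid, in every dimension $d\geq2$ and at every activity. A transverse mode with wavevector $k$ has a rate bounded above and below by constant multiples of $|k|$, and the upper bound holds for all $d+1$ hydrodynamic polarizations. The lower bound rests on a classification of the neutral vectors of the infinite system, which we obtain by Galois conjugation of collision times. As a consequence, every weak limit of slow modes is a combination of translations and a time shift.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We consider the linearized dynamics of elastic hard balls in thermal equilibrium. For finitely many balls on a torus, the only vanishing Lyapunov exponents are those forced by symmetry. This was proved by Sim\'anyi and Sz\'asz \cite{SS99} for typical masses and by Sim\'anyi \cite{Sim02} for all masses. These theorems do not say how the small exponents depend on the size of the system. Posch and Hirschl \cite{PH00} found numerically that they are inversely proportional to the side of the box, and that the corresponding tangent vectors are sinusoidal waves extending over the whole fluid. These vectors are called \textit{hydrodynamic Lyapunov modes}. Eckmann, Forster, Posch and Zabey \cite{EFPZ05} classified them: they are modulations of the translations and of the time shift, and their exponents are linear in the wavenumber in the limit of infinitely many balls at fixed density.

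Several explanations have been proposed. Eckmann and Gat \cite{EG00} and Taniguchi, Dettmann and Morriss \cite{TDM02} modelled the tangent dynamics by random matrices. McNamara and Mareschal \cite{MM01} and de Wijn and van Beijeren \cite{dWvB04} used kinetic equations, and the latter interpreted the waves as Goldstone modes. Each of these approaches replaces the deterministic dynamics by a statistical hypothesis. To our knowledge it has remained open to prove, for the fluid itself, that the modes exist and that their rates have order $|k|$.

We prove this for transverse modes of the infinite fluid, over times of order $1/|k|$. We need neither low density nor any ergodic assumption on the dynamics. There are two difficulties. A modulated translation violates the linearized collision rule, and it must be repaired at a small cost even inside long chains of nearly simultaneous collisions. The more serious difficulty is the lower bound, which is false for the ideal gas. To prove it we must know that the infinite fluid has no zero modes besides the obvious ones. The proofs in \cite{SS99,Sim02} concern a fixed number of balls observed for a long time, and they do not give this.

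We use several established ideas. Neutral vectors and the positivity of the second variation are basic to the theory of semi-dispersing billiards \cite{SC87,W88}. The short-time decomposition into finite clusters goes back to Sinai \cite{Sin74}. The treatment of collisions as a sequence of quadratic equations comes from \cite{SS99}, where the masses are varied. Here the masses are equal, and the main algebraic step is to show that every one of these equations is irreducible.

\subsection{The Model}
The balls have unit mass and unit diameter and move in $\R^d$. We write $q_i(t)$ and $v_i(t)$ for the position and velocity of ball $i$, and $S^t$ for the flow on configurations $\omega$. At a collision $c$ of $i$ and $j$, at time $t_c$, put
\[
n=q_i-q_j,\qquad w=v_i^--v_j^-,\qquad I=-w\cdot n>0 .
\]
Then $v_i^+=v_i^-+In$ and $v_j^+=v_j^--In$. Collisions cut the trajectory of a ball into \textit{flights}. The \textit{parents} of a collision are the preceding collisions of its two balls. Its \textit{ancestors} are itself, its parents, their parents, and so on. Join two balls if they collide at some time $t\in\R$. The connected components of this graph are the \textit{collision classes}.

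A tangent vector along the trajectory is described by the displacements $\xi_i(t)\in\C^d$, the velocity perturbations being $\dot\xi_i(t)$. Complex values are only a convenience, and the dot product is bilinear. Write $\xi_{ij}=\xi_i-\xi_j$. A field $\xi$ is \textit{admissible} if it is locally $H^1$ on each closed flight and, at each collision,
\begin{equation}\label{e_adm}
\xi_i^+=\xi_i^--(n\cdot\xi_{ij}^-)n,\qquad \xi_j^+=\xi_j^-+(n\cdot\xi_{ij}^-)n .
\end{equation}
The corresponding variation of $n$ is
\[
\eta_c(\xi)=\xi_{ij}^-+I^{-1}(n\cdot\xi_{ij}^-)w,
\]
which is orthogonal to $n$. Consider also, for a vector $h\perp n$, the jump rule
\begin{equation}\label{e_jump}
\sigma_i^+-\sigma_i^-=\sigma_j^--\sigma_j^+=-(n\cdot\sigma_{ij}^-)n+Ih-(w\cdot h)n .
\end{equation}
A \textit{Jacobi field} is an admissible field that is affine on flights and for which $\sigma=\dot\xi$ satisfies \eqref{e_jump} with $h=\eta_c(\xi)$. These are the linearized equations of motion; see \cite[(17)--(21)]{dWvB04}.

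The map \eqref{e_adm} is orthogonal and reverses $n\cdot\xi_{ij}$. Hence, if $\sigma$ satisfies \eqref{e_jump} and $\zeta$ is admissible,
\begin{equation}\label{e_pair}
\big[\sigma_i\cdot\zeta_i+\sigma_j\cdot\zeta_j\big]_-^+=\zeta_{ij}^+\cdot\big(Ih-(w\cdot h)n\big)=I\,h\cdot\eta_c(\zeta).
\end{equation}
Define the \textit{energy} of ball $i$ on a time interval $J$ by
\[
\cE_{J,i}(\xi)=\int_J|\dot\xi_i|^2\,dt+\frac12\sum_{c\ni i,\ t_c\in J}I_c\,|\eta_c(\xi)|^2 .
\]
Take a finite set of balls that collide only with each other during a compact interval $J$. By \eqref{e_pair}, the Hermitian form of $\sum_i\cE_{J,i}$, evaluated on a Jacobi field $\xi$ and an admissible field $\zeta$, is the boundary term $[\sum_i\dot\xi_i\cdot\bar\zeta_i]_{\partial J}$. So there is exactly one Jacobi field with given values at the two ends of $J$, and it is the unique admissible field of least energy with those values.

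An admissible field of zero energy is called \textit{neutral}. For $U=(u,\theta)\in\C^d\times\C$, say that a flight is \textit{attached} to $U$ if $\xi=u-\theta v$ on it. For a field that is constant on flights, \eqref{e_adm} and $\eta_c=0$ hold at $c$ exactly when the four flights at $c$ are attached to a common point, which we call $U_c$. Two flights with different velocities are both attached to at most one point, so $U_c$ is unique. The obvious neutral fields are $\xi_i=u-\theta v_i$, a translation combined with a time shift.

\subsection{Heuristics}
The following picture guides the proofs but is not used in them. Multiply an obvious neutral field by $e^{\ii k\cdot q_i}$ and switch it off during a time $T$. This should cost an energy of order $1/T+|k|^2T$ per ball, which is smallest, and of order $|k|$, when $T=1/|k|$. The energy of a decaying Jacobi field is also its rate of decay. This suggests the upper bound.

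In an ideal gas the field $\xi_i=ue^{\ii k\cdot q_i(0)}$ has zero energy, so a lower bound must use collisions. A transverse wave rotates the fluid locally. Rotating the line of centres of a colliding pair rotates the impulse between them, so a fluid under pressure should resist such a wave. It could avoid doing so only by deforming along some other neutral field. This is why we classify those fields.

\subsection{Scaling and assumptions}
We work in the following setting.

\textbf{(A1)} The dimension is $d\geq2$. The law $\P$ of the configuration is a translation invariant hard-sphere Gibbs measure with activity $z>0$ and density $\rho$. Given the positions, the velocities are independent standard Gaussian vectors.

\textit{Such a measure exists for every $z$, and it need not be unique. Its $m$-point correlation functions are at most $z^m$; see \cite{R69}.}

\textbf{(A2)} The flow $S^t$ is the equilibrium dynamics of Alexander \cite{A76}.

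\textit{By \cite{A76}, this flow is defined almost surely for every Gibbs measure and preserves it. It commutes with translations. Each ball has finitely many collisions in bounded time, all binary and non-grazing.}

\textbf{(A3)} The activity is fixed, the wavevector $k$ tends to $0$, and time is of order $1/|k|$.

\textit{This is the Euler scale. It is also the time over which a rate of order $|k|$ changes a norm by a fixed factor.}

All fields are measurable functions of $\omega$. An array $F_i(\omega)$ \textit{has wavevector $k$} if translating the configuration by $x$ multiplies it by $e^{\ii k\cdot x}$. It is \textit{homogeneous} if $k=0$. The mean per ball of a homogeneous array is
\[
\av F=\rho^{-1}\,\E\sum_{i:\ q_i(0)\in[0,1)^d}F_i .
\]
This is the Palm expectation. It obeys the mass transport principle $\langle\sum_jF_{ij}\rangle=\langle\sum_jF_{ji}\rangle$ (see \cite{LT09}), and by this principle and (A2) it is invariant under time shifts. For a field with a wavevector we put
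\[
\|\xi(t)\|^2=\av{|\xi_i(t)|^2},\qquad \cE_J(\xi)=\av{\cE_{J,i}(\xi)} .
\]
Let $\cH$ be the Hilbert space of homogeneous $\C^d$-valued arrays of finite norm. The \textit{profile} of $\xi$ at time $t$ is the element $e^{-\ii k\cdot q_i(0)}\xi_i(t,S^{-t}\omega)$ of $\cH$. It is the demodulated field, viewed as a function of the current configuration.

\subsection{Results}
Our main result constructs the modes and determines the order of their rates.

\begin{theorem}\label{t_modes}
There are positive constants $C_-,C_+,s_0,k_0$, depending only on $\P$, with the following property. Let $0<|k|\leq k_0$, and let $(u,\theta)\in\R^d\times\R$ satisfy $|u|^2+d\theta^2=1$. Then there is a Jacobi field $\xi$ on $[0,\infty)$ with wavevector $k$ such that $\|\xi(0)\|=1$, the norm $\|\xi(t)\|$ is nonincreasing, and the following hold, where $\lambda(t)=-\frac{d}{dt}\log\|\xi(t)\|$.
\begin{enumerate}
\item For all $t\geq0$,
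\[
\big\|\xi(t)-e^{\ii k\cdot q(t)}(u-\theta v(t))\big\|\leq C_+\big(|k|+\sqrt{|k|t}\,\big).
\]
\item For $0\leq t\leq s_0/|k|$ we have $\lambda(t)\leq C_+|k|$.
\item If $\theta=0$ and $u\perp k$, then for $0\leq t\leq s_0/|k|$ we have
\[
C_-|k|\leq\lambda(t)\leq C_+|k| .
\]
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{s_modes}. Reversing the velocities preserves $\P$, and it turns these fields into Jacobi fields on $(-\infty,0]$ that grow at the same rates. The lower bound depends on the next result, in which no growth or covariance condition is imposed.

\begin{theorem}\label{t_neutral}
Almost surely, every neutral field on $\R$ has the form $\xi_i(t)=u_i-\theta_iv_i(t)$, where $(u_i,\theta_i)$ is constant on each collision class.
\end{theorem}

This is an infinite-volume form of the sufficiency of almost every trajectory. It implies that there are no further families of slow modes, in the following sense.

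\begin{theorem}\label{t_slow}
Let $k_\nu\to0$ and $t_\nu\to\infty$. Let $\xi^\nu$ be admissible fields on $[0,\infty)$ with wavevectors $k_\nu$ such that $\|\xi^\nu(t_\nu)\|\leq1$ and $\cE_{[0,\infty)}(\xi^\nu)\to0$. Then every weak limit point in $\cH$ of the profiles of $\xi^\nu$ at time $t_\nu$ has the form $u_i-\theta_iv_i(0)$, where $(u_i,\theta_i)$ is homogeneous and constant on collision classes.
\end{theorem}

Both theorems are proved in Section \ref{s_neutral}.

\begin{remark}
The fields in Theorem \ref{t_modes} minimize the energy among fields with the same initial value. For any such minimizer of unit initial norm, Lemma \ref{l_min} gives $\cE_{[0,\infty)}(\xi)=\lambda(0)$. Theorem \ref{t_slow} therefore applies to every sequence of normalized minimizers whose wavevectors and rates tend to zero.
\end{remark}

\begin{remark}
The simulations suggest more than we prove. Our rates are mean-square rates in the infinite fluid on the Euler scale. We do not bound the Oseledets exponents of a finite torus, for which $t\to\infty$ first. We also do not prove that $\lambda/|k|$ converges, that the longitudinal rates are bounded below, or that there is only one collision class.
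\end{remark}

\section{The clusters of the fluid}\label{s_clusters}
In this section we replace the positions by coordinates that agree at collisions, and we prove a virial identity for them. The \textit{cluster} of $i$ in a time slab $[s,s+\delta]$ is its connected component in the graph of pairs that collide during the slab.

\begin{lemma}\label{l_cluster}
There is $\delta\in(0,1]$ such that the clusters in $[0,\delta]$ are almost surely finite. Moreover, if $j$ ranges over the cluster of $i$, then
\[
W_i=\max_j\Big(\sup_{0\leq t\leq\delta}|q_j(t)-q_i(t)|+\frac1\delta\int_0^\delta|v_j(t)|\,dt\Big)
\]
has finite moments of all orders.
\end{lemma}

\begin{proof}
For distinct balls $i=i_0,\dots,i_m$, with $m\geq0$, set
\[
V(t)=\sum_{l=0}^m\big(1+|v_{i_l}(t)|\big),\qquad G(t)=\sum_{l=1}^m\big(|q_{i_l}(t)-q_{i_{l-1}}(t)|-1\big),
\]
and let $\bar V$ be the average of $V$ over $[0,\delta]$. Call the tuple a chain if consecutive balls collide during $[0,\delta]$. For a chain, $G(t)\leq2\delta\bar V$ throughout the slab. Hence $W_i$ is at most $4$ times the supremum of $\bar V$ over chains.

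The times at which $V(t)\geq\bar V/2$ contribute at least $\delta\bar V/2\geq\delta/2$ to $\int_0^\delta V\,dt$. At these times a chain has $G\leq4\delta V$. Therefore
\[
e^{\bar V/2}\leq\frac2\delta\int_0^\delta Ve^{V}\mathbf 1\{G\leq4\delta V\}\,dt\leq\frac2\delta\int_0^\delta e^{3V(t)-G(t)/(4\delta)}\,dt .
\]
Sum the right side over all tuples, and use stationarity and (A1). With $K=\langle e^{3(1+|v|)}\rangle$, this gives
\[
\Big\langle\sum_{\text{chains}}e^{\bar V/2}\Big\rangle\leq\frac2\rho\sum_{m\geq0}(zK)^{m+1}\Big(\int_{|x|\geq1}e^{-(|x|-1)/(4\delta)}\,dx\Big)^m .
\]
The integral tends to $0$ with $\delta$, so the series converges for small $\delta$.
\end{proof}

We fix this $\delta$. Applying the lemma to consecutive slabs shows that a collision has finitely many ancestors after any given time. By mass transport, a homogeneous array has the same mean as its average over clusters.

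For an admissible field, $\sum_i|\xi_i|^2$ over a cluster is absolutely continuous during the slab, because \eqref{e_adm} is orthogonal. So for an admissible field with a wavevector, locally finite energy and finite norm at one time,
\begin{equation}\label{e_norm}
\big|\|\xi(t)\|-\|\xi(s)\|\big|\leq\int_s^t\|\dot\xi\|,\qquad \|\xi(t)\|^2-\|\xi(s)\|^2=2\int_s^t\operatorname{Re}\langle\bar\xi\cdot\dot\xi\rangle .
\end{equation}
The admissible fields with a given wavevector on $J=[s,t]$ or $J=[s,\infty)$ form a Hilbert space under the squared norm $\|\xi(s)\|^2+\cE_J(\xi)$. Indeed, a Cauchy sequence has a subsequence that converges almost surely in $H^1$ on the flights of each cluster, and Fatou's lemma applies.

Let $Y_i^s(t)$ be the centre of mass at time $t$ of the cluster of $i$ in $[s,s+\delta]$. It is affine in $t$ on the slab. Choose a smooth probability density $\chi$ supported in $(0,\delta)$ and define
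\[
X_i(t)=\int\chi(t-s)\,Y_i^s(t)\,ds,\qquad b_i(t)=\dot X_i(t).
\]

\begin{lemma}\label{l_X}
The arrays $X_i-q_i$ and $b_i$ are homogeneous and stationary in time, and they have finite moments of all orders. If $i$ and $j$ collide at time $t$, then $X_i(t)=X_j(t)$.
\end{lemma}

\begin{proof}
Since $\int\chi'=0$,
\begin{equation}\label{e_b}
b_i(t)=\int\Big[\chi(t-s)\,\dot Y_i^s+\chi'(t-s)\big(Y_i^s(t)-q_i(t)\big)\Big]ds .
\end{equation}
Both $|\dot Y_i^0|$ and $|Y_i^0(t)-q_i(t)|$ are at most $W_i$, which gives the moment bounds. Balls that collide at time $t$ share their cluster in every slab containing $t$.
\end{proof}

It follows that $\psi\mapsto\xi=e^{\ii k\cdot X}\psi$ takes homogeneous admissible fields to admissible fields with wavevector $k$, and that
\begin{equation}\label{e_twist}
\dot\xi=e^{\ii k\cdot X}\big(\dot\psi+\ii(k\cdot b)\psi\big),\qquad \eta_c(\xi)=e^{\ii k\cdot X_i(t_c)}\eta_c(\psi).
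\end{equation}

Let $\cI$ be the $\sigma$-field of homogeneous events that are constant on collision classes. Let $\bar v$ be the conditional expectation of $v(0)$ given $\cI$ under the Palm measure. Momentum is conserved in each cluster, so $\bar v$ is also the conditional expectation of $v(t)$ for every $t$. Since time shifts preserve $\cI$, they preserve $\bar v$.

\begin{lemma}\label{l_virial}
The mean impulse rate $\langle\sum_{c\ni i,\ 0<t_c\leq1}I_c\rangle$ is finite. There is $\gamma>0$ such that, for every unit vector $e$,
\[
\av{(e\cdot b)\,\big(e\cdot(v-\bar v)\big)}\geq\gamma .
\]
\end{lemma}

\begin{proof}
Denote components along $e$ by a subscript $e$, and write $Y=Y^0$. By \eqref{e_b} and stationarity,
\[
\av{b_e(v-\bar v)_e}=\int_0^\delta\Big[\chi(t)\big\langle\dot Y_e\,(v(t)-\bar v)_e\big\rangle+\chi'(t)\big\langle(Y-q)_e(t)\,(v(t)-\bar v)_e\big\rangle\Big]dt .
\]
Average over clusters. Since $\langle\bar v_e\dot Y_e\rangle=\langle\bar v_e^2\rangle$, the first mean equals $\langle(\dot Y-\bar v)_e^2\rangle$. The second is $-\av{\Phi(t)}$, where $\Phi$ is the cluster average of $(q-Y)_e(v-\dot Y)_e$.

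Between collisions, $\dot\Phi$ is the cluster average of $(v-\dot Y)_e^2$. At a collision, $\Phi$ jumps by $In_e^2$ divided by the size of the cluster. Integrating by parts and using stationarity again, we get
\[
\av{b_e(v-\bar v)_e}=\av{(v-\bar v)_e^2}+\frac12\Big\langle\sum_{c\ni i,\ 0<t_c\leq1}I_c\,(n_c)_e^2\Big\rangle .
\]
The left side is finite, so summing over a basis proves the first claim.

For the second, it is enough to show that the quadratic form $\langle(v-\bar v)_e^2\rangle$ is positive definite. If it vanished at $e$, then $v_e(0)$ would be constant on collision classes. The values $v_{i,e}(0)$ are almost surely distinct, so there would be no collisions. This is impossible, because with positive probability the free trajectories of two balls overlap.
\end{proof}

\section{The algebra of the collision times}\label{s_algebra}
By (A1), the coordinates of all positions and velocities at time $0$ are almost surely algebraically independent over $\Q$. Throughout this section we fix such a configuration.

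A \textit{history} is a finite set of collisions after time $0$ that contains all ancestors, after time $0$, of its members. List it as $c_1,\dots,c_m$, with parents before children, and fix a finite set of balls containing all those involved. We shall use one physical fact:
\begin{equation}\label{e_reduced}
\parbox{0.8\textwidth}{between two collisions of the same pair of balls, one of the two balls has another collision.}
\end{equation}

At each stage of the list, ball $i$ has a current flight, which lies on a line $t\mapsto q_i+tv_i$. In this section $q_i$ denotes the intercept of that line. For a collision of $i$ and $j$, put $q=q_i-q_j$, $w=v_i-v_j$ and $\Delta=|w|^2-|q\wedge w|^2$. Then $R=w\cdot n$ is a square root of $\Delta$, and the lines change by
\begin{equation}\label{e_alg}
t=\frac{R-q\cdot w}{|w|^2},\qquad n=q+tw,\qquad v_i^+=v_i-Rn,\qquad q_i^+=q_i+tRn,
\end{equation}
with the opposite increments for $j$. The old lines are algebraic over the new ones, so the current lines have algebraically independent coordinates at every stage. Let $K_0$ be the field generated over $\Q$ by the initial lines, and let $K_l=K_{l-1}(R_l)$, where $R_l$ belongs to $c_l$.

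\begin{proposition}\label{p_galois}
For every history, $R_m\notin K_{m-1}$.
\end{proposition}

\begin{proof}
We use induction on $m$. Let $A_0$ be the polynomial ring over $\Q$ in the initial data, and let $A_l=A_{l-1}[\,|w_l|^{-2},\Delta_l^{-1},R_l\,]$. For $l<m$, the induction hypothesis says that we adjoin the square root of a unit that is not a square in $K_{l-1}$. Taking traces and norms shows that $A_l$ is integrally closed in $K_l$.

So if $\Delta_m$ is a square in $K_{m-1}$, it is a square in $A_{m-1}$, and its image under any homomorphism from $A_{m-1}$ to a field $F$ is a square. To give such a homomorphism, it is enough to choose initial lines over $F$ and to solve \eqref{e_alg} for $c_1,\dots,c_{m-1}$ with $|w|^2\Delta\neq0$, using either square root at each step. We do this over the field of Laurent series $F=\Q(\tau)((\eps))$, in such a way that $\Delta_m$ is not a square.

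\smallskip
\textit{Step 1: a collinear motion.}
Give ball $i$ the colour $i$ initially, and exchange the colours of the two balls at each collision. Let $\alpha,\beta$ be the colours that meet at $c_m$. Call a collision \textit{slow} if its colours are $\alpha,\beta$, and \textit{fast} otherwise. Denote the slow collisions by $s_1,\dots,s_r=c_m$.

Choose rational numbers $a_\mu$, indexed by colours, that are distinct except that $a_\alpha=a_\beta$. Then choose rational numbers $\pi_\mu$ such that $\pi_\alpha\neq\pi_\beta$ and the numbers
\[
T_{\mu\mu'}=-\frac{\pi_\mu-\pi_{\mu'}}{a_\mu-a_{\mu'}},\qquad\{\mu,\mu'\}\neq\{\alpha,\beta\},
\]
are distinct for distinct pairs. A large integer $\Lambda$ and signs $\iota_c=\pm1$ will be chosen below. Ball $i$ starts with the data $(x_i,a_i)=(\Lambda\pi_i,a_i)$. At a collision $c$ of $i$ and $j$ we apply the rule
\begin{equation}\label{e_collinear}
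(x_i,a_i),\ (x_j,a_j)\ \longmapsto\ (x_j+\iota_c,a_j),\ (x_i-\iota_c,a_i).
\end{equation}
Let $x_c$ and $a_c$ be the values of $x_i-x_j$ and $a_i-a_j$ just before $c$. Up to terms independent of $\Lambda$, a slow collision has $x_c=\pm\Lambda(\pi_\alpha-\pi_\beta)$, and a fast collision with colours $\mu,\mu'$ has $t_c:=(\iota_c-x_c)/a_c=\Lambda T_{\mu\mu'}$.

\smallskip
\textit{Step 2: its transverse linearization.}
Let $y$ and $g$ be rational vectors indexed by the balls. For a collision $c$ of $i$ and $j$, let $\be_c$ be the $i$th basis vector minus the $j$th. A fast collision acts by
\[
L_c(y,g)=(y+t_c\iota_ca_cB\,\be_c,\ g-\iota_ca_cB\,\be_c),\qquad B=\be_c\cdot(y+t_cg).
\]
This map preserves $B$, so it is invertible. For $1\leq p<r$, apply the maps between $s_p$ and $s_{p+1}$ to $(\be_{s_p},0)$, and let $\kappa_p$ be the resulting value of $\be_{s_{p+1}}\cdot g$. Expanding gives
\[
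\kappa_p=\sum(\be_{s_p}\cdot\be_{f_1})(\be_{f_1}\cdot\be_{f_2})\cdots(\be_{f_\ell}\cdot\be_{s_{p+1}})\prod_{l=1}^{\ell}(-\iota_{f_l}a_{f_l})\prod_{l=1}^{\ell-1}(t_{f_{l+1}}-t_{f_l}).
\]
The sum runs over \textit{paths}. These are increasing sequences $f_1,\dots,f_\ell$, with $\ell\geq1$, of collisions between $s_p$ and $s_{p+1}$, such that consecutive members of $s_p,f_1,\dots,f_\ell,s_{p+1}$ share a ball.

Suppose that two collisions have the same pair of colours. By \eqref{e_reduced}, one of these colours takes part in a collision between them. Following that colour links the two collisions through at least one further collision. This shows that a path exists. It also shows that consecutive members of a longest path have different pairs of colours, since otherwise the path could be lengthened.

Let $\ell$ be the maximal length. Then $\kappa_p$ is a polynomial in $\Lambda$. In its coefficient of $\Lambda^{\ell-1}$, each longest path contributes a nonzero constant times $\prod_l\iota_{f_l}$, and different paths give different monomials. So the signs between $s_p$ and $s_{p+1}$ can be chosen to make this coefficient nonzero. Do this for each $p$, and choose the remaining signs arbitrarily. Then take $\Lambda$ so large that all $\kappa_p\neq0$ and $|x_c|>1$ at every slow collision. Finally, choose initial vectors $(y,g)$ whose image just before $s_1$ has $\be_{s_1}\cdot g=1$, and put $\kappa_0=1$.

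\smallskip
\textit{Step 3: a solution over $F$.}
We use only the first two coordinates of $F^d$. We claim that \eqref{e_alg} can be solved so that the following holds between $s_p$ and $s_{p+1}$, and before $s_1$ when $p=0$.
\begin{itemize}
\item The first coordinate of $q_i$ is $x_i+O(\eps)$.
\item The first coordinate of $v_i$ is $a_i+\eps\mathbf 1\{i\text{ has colour }\alpha\}+O(\eps^2)$.
\item The second coordinates of the intercepts and velocities are $\Gamma_p\tau\eps^{r-p}(y,g)+O(\eps^{r-p+1})$. Here $\Gamma_p$ is a nonzero rational number, and $(y,g)$ is the linear solution from Step 2.
\end{itemize}
Choose the initial lines accordingly, with $\Gamma_0=1$.

Consider a collision $c\neq c_m$, and write $q=(q',q'')$, $w=(w',w'')$ and $n=(n',n'')$. If $c$ is fast, then $w'=a_c+O(\eps)$. If it is slow, then $w'=\pm\eps+O(\eps^2)$ and $r-p\geq2$. In both cases $q''$ and $w''/w'$ are $O(\eps)$. So $|w|^2$ and $\Delta$ are both of the form $w'^2(1+O(\eps^2))$, and we may choose $R=\iota_cw'(1+O(\eps^2))$ in $F$. Then
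\[
tw'=\iota_c-q'+O(\eps^2),\qquad n'=\iota_c+O(\eps^2),\qquad n''=q''+tw''.
\]
By \eqref{e_alg}, the first coordinates follow \eqref{e_collinear} up to $O(\eps^2)$. At a fast collision, the leading terms of the second coordinates follow $L_c$. At the slow collision $c=s_{p+1}$ we have
\[
n''=\pm(\iota_c-x_c)\Gamma_p\kappa_p\tau\eps^{r-p-1}+O(\eps^{r-p}),\qquad tR=\iota_c(\iota_c-x_c)+O(\eps),
\]
and $Rn''=O(\eps^{r-p})$. The new leading term of the second coordinates is therefore $\Gamma_{p+1}\tau\eps^{r-p-1}(\be_c,0)$, where $\Gamma_{p+1}=\pm(\iota_c-x_c)^2\Gamma_p\kappa_p\neq0$. This proves the claim.

At $c=c_m$ we have $w'=\pm\eps+O(\eps^2)$ and $w''=\Gamma\tau\eps+O(\eps^2)$, with $\Gamma=\Gamma_{r-1}\kappa_{r-1}\neq0$. Hence
\[
\Delta_m=\eps^2\big(1-(x_c^2-1)\Gamma^2\tau^2\big)+O(\eps^3).
\]
The leading coefficient has two distinct roots, so it is not a square in $\Q(\tau)$. Thus $\Delta_m$ is not a square in $F$.
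\end{proof}

For a history $\Sigma$, propagate real initial values $\xi_i(0)$ by keeping them constant on flights and applying \eqref{e_adm} at the collisions of $\Sigma$. Let $\cN(\Sigma)$ be the space of initial values for which $\eta_c=0$ at every $c\in\Sigma$.

\begin{lemma}\label{l_attach}
Let the last collision $c=c_m$ of $\Sigma$ involve ball $i$ but not ball $j$. Suppose that, for every $\xi\in\cN(\Sigma)$, the flights current after $c$ satisfy $(\xi_i-\xi_j)\wedge(v_i-v_j)=0$. Then, for every $\xi\in\cN(\Sigma)$, the current flight of $j$ is attached to $U_c$.
\end{lemma}

\begin{proof}
The equations defining $\cN(\Sigma)$, including the one at $c$, have coefficients in $K_{m-1}$. So it is enough to consider $\xi$ with initial values in $K_{m-1}$. Then $U_c=(u,\theta)$ is determined by the incoming flights, and its coordinates lie in $K_{m-1}$. So do those of $Z=u-\theta v_j-\xi_j$.

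Since $\xi_i^+-\xi_j=Z-\theta(v_i^+-v_j)$, the hypothesis says that $Z\wedge(v_i^+-v_j)=0$. By \eqref{e_alg},
\[
v_i^+=v_i^--\frac{\Delta w}{|w|^2}-R_mq_\perp,\qquad q_\perp=q-\frac{(q\cdot w)w}{|w|^2}.
\]
Proposition \ref{p_galois} now gives the two separate equations
\[
Z\wedge q_\perp=0,\qquad Z\wedge\big(v_i^--v_j-\Delta w/|w|^2\big)=0 .
\]
The two vectors paired with $Z$ are not parallel, because $q_\perp\neq0$ and $v_j$ is algebraically independent of the two colliding lines. Hence $Z=0$.
\end{proof}

\begin{lemma}\label{l_spread}
Let $\Sigma_0$ be a history, let $c\notin\Sigma_0$ be a collision after time $0$, and let $\Sigma_1$ be the smallest history containing $\Sigma_0$ and $c$. If $\cN(\Sigma_1)=\cN(\Sigma_0)$, then every field in this space has $U_f=U_c$ for all $f\in\Sigma_1\setminus\Sigma_0$.
\end{lemma}

\begin{proof}
List $\Sigma_0$ first, and then $\Sigma_1\setminus\Sigma_0$ in time order as $f_1,\dots,f_\ell=c$. All the intermediate histories have the same space $\cN$. We prove the following by downward induction on $p$: for every $\xi\in\cN$ we have $U_{f_p}=U_c$, and the flights current just before $f_p$ of all balls involved in $f_p,\dots,f_\ell$ are attached to $U_c$. This is clear for $p=\ell$.

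Let $p<\ell$. As $f_p$ is an ancestor of $c$, one of its balls, say $i$, is involved in $f_{p+1},\dots,f_\ell$. By \eqref{e_reduced}, these collisions also involve a ball $j$ that is not in $f_p$. By the induction hypothesis, the flights of $i$ and $j$ current after $f_p$ are both attached to $U_c$, for every $\xi\in\cN$. So Lemma \ref{l_attach} applies to the history ending with $f_p$, and both flights are attached to $U_{f_p}$ as well. Their velocities differ, so $U_{f_p}=U_c$. The incoming flights of $f_p$ are then attached to $U_c$, and the other flights are unchanged.
\end{proof}

\section{Classifying the neutral fields}\label{s_neutral}
We now prove Theorems \ref{t_neutral} and \ref{t_slow}. Lemma \ref{l_spread} gives an alternative: a new group of collisions either lowers the dimension of the neutral space or is rigid. The dimension is bounded in terms of the number of balls, while the number of groups grows with time.

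Call a flight from a collision $c$ to a collision $c'$ \textit{certified} if neutrality at some finite set of collisions, containing $c$ and $c'$, forces $U_c=U_{c'}$. This property is measurable and is invariant under shifts in space and time.

\begin{proposition}\label{p_cert}
Almost surely, every flight between two collisions is certified.
\end{proposition}

\begin{proof}
Fix $T>0$ and an integer $r\geq1$. Say that a flight has \textit{type} $m$ if it is not certified, it lies in the time interval $((m-1)T,mT]$, and its final collision has at most $r$ ancestors in that interval. Locate a flight at the position of its ball at its final collision. By stationarity, the spatial intensity $\varrho$ of flights of type $m$ does not depend on $m$. Since $T$ and $r$ are arbitrary, it is enough to show that $\varrho=0$.

Fix $M$, $\ell$ and $L$. Keep a flight of type $m\in\{1,\dots,M\}$ if it is located in $[0,L]^d$ and all ancestors of its final collision after time $0$ involve only balls that start within distance $\ell$ of its location. The expected number of kept flights is $L^d\sum_{m\leq M}\varrho_{m,\ell}$, where $\varrho_{m,\ell}\uparrow\varrho$ as $\ell\to\infty$.

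For distinct kept flights of the same type, draw an arrow from the first to the second if the initial collision of the second is an ancestor of the final collision of the first. Each collision starts two flights, so the out-degrees are at most $2r$. The underlying graph can therefore be coloured with $4r+1$ colours. Choose at least a fraction $1/(4r+1)$ of the kept flights with no arrows between them, and list them in order of increasing type.

Let $\Sigma_a$ be the smallest history containing the final collisions of the first $a$ chosen flights. Both ends of the $a$th flight lie in $\Sigma_a\setminus\Sigma_{a-1}$. Indeed, its initial collision is not an ancestor of the end of a previous flight: for the same type there is no arrow, and for a lower type it occurs too late. This flight is not certified, so Lemma \ref{l_spread} gives $\cN(\Sigma_a)\subsetneq\cN(\Sigma_{a-1})$.

All these spaces can be formed with the balls that start in $[-\ell,L+\ell]^d$. Hence the number of chosen flights is at most $d$ times the number of these balls. Taking expectations,
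\[
L^d\sum_{m\leq M}\varrho_{m,\ell}\leq(4r+1)\,d\rho\,(L+2\ell)^d .
\]
Let $L\to\infty$ and then $\ell\to\infty$. We obtain $M\varrho\leq(4r+1)d\rho$ for every $M$, so $\varrho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_neutral}]
Apply Proposition \ref{p_cert} to the real and imaginary parts of a neutral field. It shows that $U_c$ is the same at consecutive collisions of any ball, and hence at all collisions of a class. For a ball that never collides, take $u_i=\xi_i$ and $\theta_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_slow}]
Pass to a subsequence along which the profiles converge weakly. Replace $\xi^\nu(t,\omega)$ by $\xi^\nu(t_\nu+t,S^{-t_\nu}\omega)$. For an integer $m$ and large $\nu$, define on the slab $[m\delta,(m+1)\delta]$
\[
\zeta_i^{\nu,m}(t)=\exp\big(-\ii k_\nu\cdot Y_i^{m\delta}(m\delta)\big)\,\xi_i^\nu(t).
\]
The phase is constant on clusters. So this is a homogeneous admissible field with the same norm and energy as $\xi^\nu$. Its norm is bounded by \eqref{e_norm}, and its energy tends to zero. Along a further subsequence, for every $m$, it converges weakly in the Hilbert space of such fields to a field $\zeta^m$ of zero energy.

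Evaluation at an end of the slab is a bounded linear map into $\cH$. At their common endpoint, $\zeta^{\nu,m-1}$ and $\zeta^{\nu,m}$ differ by a factor $e^{\ii k_\nu\cdot Z}$, where $Z$ is a homogeneous array independent of $\nu$. Multiplication by this factor and by its inverse converges strongly to the identity on $\cH$, so the weak limits agree. For the same reason, $\zeta^0(0)$ is the weak limit of the profiles.

The fields $\zeta^m$ thus join to form a homogeneous neutral field on $\R$, and Theorem \ref{t_neutral} applies. The coefficients constructed in its proof are measurable and homogeneous.
\end{proof}

\section{The modes on the Euler time scale}\label{s_modes}
It remains to prove Theorem \ref{t_modes}. We construct the modes by minimizing the energy. The next lemma identifies the energy with the rate of decay.

\begin{lemma}\label{l_min}
Let $\zeta$ be an admissible field on $[0,\infty)$ with wavevector $k$, finite energy and $\|\zeta(0)\|<\infty$. Among such fields with the same initial value there is a unique field $\xi$ of least energy. It is a Jacobi field, and
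\begin{equation}\label{e_rate}
\|\xi(t)\|^2=\|\xi(0)\|^2-2\int_0^t\cE_{[s,\infty)}(\xi)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Existence and uniqueness follow by orthogonal projection in the Hilbert space of Section \ref{s_clusters}. On a slab $[s,s+\delta]$, replace $\xi$ in each cluster by the Jacobi field with the same values at the ends. This preserves the wavevector, and it lowers the energy unless nothing changes. Taking all rational $s\geq0$ shows that $\xi$ is a Jacobi field.

The first variation in the direction $s\mapsto\min(s,t)\,\xi(s)$ vanishes. This gives
\[
\int_0^t\operatorname{Re}\langle\bar\xi\cdot\dot\xi\rangle\,ds+\int_0^t\cE_{[s,\infty)}(\xi)\,ds=0,
\]
and \eqref{e_rate} follows from \eqref{e_norm}.
\end{proof}

Almost surely there is no collision at a given time, so $\cE_{[t,\infty)}(\xi)$ is continuous in $t$. Wherever $\|\xi(t)\|>0$ we therefore have
\begin{equation}\label{e_lambda}
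\lambda(t)=\cE_{[t,\infty)}(\xi)\big/\|\xi(t)\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t_modes}]
Below, $C$ denotes constants that depend only on $\P$.

\smallskip
\textit{The upper bound.}
Put $\zeta=e^{\ii k\cdot X}(u-\theta v)$. This field is admissible and $\|\zeta(t)\|=1$. By \eqref{e_twist} and Lemma \ref{l_X}, it satisfies $\eta_c(\zeta)=0$ and $\|\dot\zeta(t)\|\leq C|k|$. So $(1-|k|t)_+\,\zeta$ has energy at most $C|k|$. Let $\xi$ be the minimizer with $\xi(0)=\zeta(0)$. Then
\begin{equation}\label{e_upper}
\cE_{[0,\infty)}(\xi)\leq C|k| .
\end{equation}
By \eqref{e_rate}, the norm is nonincreasing, and $\|\xi(t)\|^2\geq1/2$ for $t\leq s_0/|k|$ if $s_0$ is small. Part (2) follows from \eqref{e_lambda}.

Applying \eqref{e_norm} to $\xi-\zeta$ gives $\|\xi(t)-\zeta(t)\|\leq\sqrt{C|k|t}+C|k|t$. This norm is also at most $2$, so
\begin{equation}\label{e_close}
\|\xi(t)-\zeta(t)\|\leq C\sqrt{|k|t}.
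\end{equation}
By Lemma \ref{l_X}, replacing $X$ by $q$ in $\zeta$ changes it by at most $C|k|$ in norm. This proves (1).

\smallskip
\textit{The rotation identity.}
Now let $\theta=0$ and $u\perp k$, and write $\hat k=k/|k|$. Define the antisymmetric matrix $\Omega$ and the field $\sigma$ by
\[
\Omega x=(\hat k\cdot x)u-(u\cdot x)\hat k,\qquad \sigma_i=\Omega(v_i-\bar v_i).
\]
The field $\sigma$ is constant on flights. At a collision, $\sigma_{ij}^-=\Omega w$ and $\sigma_i^+-\sigma_i^-=I\Omega n$. Since $n\cdot\Omega w+w\cdot\Omega n=0$, it satisfies \eqref{e_jump} with $h=\Omega n$, and $|h|\leq1$.

Let $\psi=e^{-\ii k\cdot X}\xi$ and $m(t)=\av{\sigma(t)\cdot\psi(t)}$. Use \eqref{e_pair} and \eqref{e_twist} in each cluster, and take means. For $t_1<t_2$ this gives
\begin{equation}\label{e_balance}
m(t_2)-m(t_1)=-\ii|k|\int_{t_1}^{t_2}\big\langle(\hat k\cdot b)\,\sigma\cdot\psi\big\rangle\,dt+\mathcal R,
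\end{equation}
where
\[
\mathcal R=\Big\langle\int_{t_1}^{t_2}e^{-\ii k\cdot X_i}\,\sigma_i\cdot\dot\xi_i\,dt+\frac12\sum_{c\ni i,\ t_1<t_c\leq t_2}I_c\,e^{-\ii k\cdot X_i(t_c)}\,\Omega n_c\cdot\eta_c(\xi)\Big\rangle .
\]
The arrays $\sigma$ and $(\hat k\cdot b)\sigma$ have bounded second moments, and the impulse rate is finite by Lemma \ref{l_virial}. So all terms are integrable, and Cauchy--Schwarz gives
\begin{equation}\label{e_rem}
|\mathcal R|\leq C\sqrt{(t_2-t_1)\,\cE_{[t_1,\infty)}(\xi)} .
\end{equation}

We have $\sigma\cdot u=\hat k\cdot(v-\bar v)$, and $\|\psi(t)-u\|\leq C\sqrt{|k|t}$ by \eqref{e_close}. After decreasing $s_0$, Lemma \ref{l_virial} therefore gives
\begin{equation}\label{e_flux}
\operatorname{Re}\big\langle(\hat k\cdot b)\,\sigma\cdot\psi\big\rangle\geq\gamma/2\qquad\text{for }0\leq t\leq2s_0/|k| .
\end{equation}
Fix this $s_0$, and take $t_1=s_0/|k|$ and $t_2=2s_0/|k|$.

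\smallskip
\textit{The lower bound.}
We claim that $m(t_1)$ and $m(t_2)$ tend to $0$ as $k\to0$, uniformly in $\hat k$ and $u$. Replacing $X$ by $q$ in $\psi$ changes $m$ by at most $C|k|$, by Lemma \ref{l_X} and Cauchy--Schwarz. So up to this error, $m(t_1)$ is the pairing of $\sigma(0)$ with the profile of $\xi$ at time $t_1$.

Take any sequence $k\to0$, and pass to a subsequence along which $\Omega$ converges and the profiles converge weakly. By \eqref{e_upper} and Theorem \ref{t_slow}, the limit profile is $u'-\theta'v$, with $(u',\theta')$ measurable with respect to $\cI$. For the limiting $\Omega$, antisymmetry gives
\[
\Omega(v-\bar v)\cdot(u'-\theta'v)=\Omega(v-\bar v)\cdot(u'-\theta'\bar v).
\]
The left side is integrable, and the right side has conditional mean zero given $\cI$. So $m(t_1)\to0$. The same argument applies at $t_2$, and the claim follows.

Combining the claim with \eqref{e_balance}, \eqref{e_rem} and \eqref{e_flux}, we find that for $|k|\leq k_0$ with $k_0$ small enough,
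\[
\frac{\gamma s_0}{4}\leq C\sqrt{s_0\,\cE_{[t_1,\infty)}(\xi)/|k|}\,.
\]
Thus $\cE_{[t,\infty)}(\xi)\geq\cE_{[t_1,\infty)}(\xi)\geq C_-|k|$ for every $t\leq t_1$, where $C_->0$ depends only on $\P$. Since $\|\xi(t)\|\leq1$, part (3) follows from \eqref{e_lambda}.
\end{proof}

\end{document}
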